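\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sK}{\mathsf{K}}

\title{Heisenberg algebra for restricted Landau problem\\ in nonuniform fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For arbitrary bounded magnetic field and potential, with the energy cut off in a spectral gap, a necessary and sufficient condition is found for the commutation rules of the restricted Landau problem to hold exactly after a bounded correction of the coordinates. For separated Landau bands the condition is that the flux through any region differ from that of a uniform field by at most a constant times the perimeter.
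\end{abstract}

\newpage
A charged particle in a magnetic field is the simplest system in which noncommuting coordinates come out of ordinary quantum mechanics: they appear once the states of high energy are discarded \cite{DJT}. For a uniform field the effect of keeping higher Landau levels is well understood \cite{MO}, \cite{Magro}. Andrzejewski and Ma\'slanka \cite{AM} found the whole algebra of coordinates and momenta restricted to the first $N+1$ levels (see also the review \cite{DDGL}). When the Landau hamiltonian is perturbed, the commutator of the projected coordinates is in general not constant even for one band \cite{SCGG}, and one tries to restore the algebra by correcting the variables. This has been done order by order in a strong field expansion \cite{Maraner}. It has been done exactly for periodic systems \cite{MS}--\cite{WKL}, where it amounts to choosing a connection of constant curvature \cite{CR}. Without periodicity, the closest results we know are Kubota's description of stable topological phases by the K-theory of the uniform Roe algebra \cite{Kubota}, the classification of Chung and Shapiro \cite{CS}, whose notion of locality is too weak to control the coordinates, and the recent theorem of Bols \cite{Bols}. The last states that a lattice insulator has an exponentially localized Wannier basis precisely when its Chern number vanishes, and is the commutative counterpart of our problem.

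In this note we determine when the algebra of \cite{AM} survives in a nonuniform system. We assume no periodicity, ergodicity or slow variation, and use no expansion. The algebra can be restored by a bounded correction of the coordinates if and only if the Hall conductance is nonzero and the number of states in any region is proportional to its area, up to a term bounded by a multiple of the perimeter. The corrected variables then come from an exponentially local canonical transformation. For separated Landau bands we turn this into an explicit condition on the magnetic flux. The main step is to show that the Hall conductance and the density, taken up to boundary terms, form a complete set of invariants under such transformations, with no auxiliary states added. For this we rely on the exact sequence of Pimsner and Voiculescu \cite{PV} and on Rieffel's bound for the stable rank \cite{R1}, both stated below.

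We put $\hbar=m=e/c=1$ and consider on $L^2(\mathbb{R}^2)$ the hamiltonian
\begin{equation}
H=\tfrac12(\pi_1^2+\pi_2^2)+V(x),\qquad \pi_i=p_i-A_i(x),\qquad [\pi_1,\pi_2]=iB(x),\label{H}
\end{equation}
where $A$ is smooth, while $B=\partial_1A_2-\partial_2A_1$ and $V$ are real and bounded. The Landau problem with field $b\neq0$ has $V=0$ and $A_i=A_i^b(x)\equiv-\frac b2\varepsilon_{ik}x_k$. We write $P_n^b$ for the projectors on its levels and $\Pi_N^b=\sum_{n=0}^NP_n^b$. The result of \cite{AM} is that, for $\Pi=\Pi^b_N$ and $P_N=P_N^b$, the operators $X_i=\Pi x_i\Pi$ and $K_i=\Pi p_i\Pi$ obey
\begin{equation}
\begin{aligned}
{}[X_i,X_j]&=-\frac ib(N+1)\varepsilon_{ij}P_N,\\
[K_i,K_j]&=-\frac{ib}4(N+1)\varepsilon_{ij}P_N,\\
[X_i,K_j]&=i\delta_{ij}\left(\Pi-\tfrac12(N+1)P_N\right).
\end{aligned}\label{alg}
\end{equation}
In terms of the velocities and guiding centers
\begin{equation}
v_i=K_i-A_i^b(X),\qquad R_i=X_i+\frac1b\varepsilon_{ik}v_k,\label{vR}
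\end{equation}
these rules are equivalent to
\begin{equation}
[R_1,R_2]=-\frac ib\Pi,\qquad [R_i,v_j]=0,\qquad [v_1,v_2]=ib\left(\Pi-(N+1)P_N\right).\label{alg2}
\end{equation}
(The last rule in (\ref{alg}) is printed in \cite{AM} with $P_N$ outside the bracket. The form above is the one that follows from the truncated oscillator relations of that paper, which are eqs.~(\ref{alg2}).)

We first collect some facts about local operators. Let $\chi_r$, $r\in\Z^2$, be the characteristic function of the cell $r+[0,1)^2$. A bounded operator $T$ is called \emph{local} if
\begin{equation}
\|\chi_rT\chi_s\|\le Ce^{-\mu|r-s|}\label{loc}
\end{equation}
for some $C$ and $\mu>0$. Equivalently, $T(k)=e^{ik\cdot x}Te^{-ik\cdot x}$ continues analytically to a complex neighborhood of $k=0$. Hence local operators form a $*$-algebra closed under inversion and holomorphic functional calculus. They have bounded commutators with Lipschitz functions of $x$ and preserve the domain $\cD$ of $|x|$. For a local projector $P$ we put $\cD_P=\cD\cap\Ran P$. We call $P$ a \emph{band} if its occupation numbers
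\begin{equation}
n_P(r)=\Tr\chi_rP\chi_r
\end{equation}
are bounded. The same definitions apply on $L^2(\mathbb{R}^2)\otimes\C^d$ and $\ell^2(\Z^2)\otimes\C^d$, which embed in $L^2(\mathbb{R}^2)$ cell by cell.

The projector $P$ on a bounded isolated part of the spectrum of $H$ is a band. Indeed, $H(k)=H-k\cdot\pi+k^2/2$ is an analytic family, so the contour integral for $P$ shows that $P$ and $\pi_iP$ are local \cite{CT}. Moreover $P\le Ce^{-H}$, and the diamagnetic inequality bounds $n_P$.

The operators obeying (\ref{loc}) in the Hilbert--Schmidt norm $\|\cdot\|_2$ form an ideal $\cJ$ among the local ones. Every band belongs to $\cJ$: in $\chi_rP\chi_s=\sum_t(\chi_rP\chi_t)(\chi_tP\chi_s)$ one estimates the factor with the longer step by (\ref{loc}) and the other in $\|\cdot\|_2$.

Two bands are \emph{equivalent}, $P\sim Q$, if $W^*W=P$ and $WW^*=Q$ for some local $W$. If $T=QTP$ is local and maps $\Ran P$ bijectively onto $\Ran Q$, then such a $W$ is given by
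\begin{equation}
W=T(T^*T+1-P)^{-1/2}.\label{polar}
\end{equation}
This has two consequences.
\begin{itemize}
\item[(i)] To prove $P\sim Q$ it suffices to find a partial isometry $W$ from $P$ to $Q$ which is a norm limit of local operators. One takes $T=QW'P$ with $W'$ local and $\|W-W'\|<1$.
\item[(ii)] If $\|P-Q\|<1$, the polar part of $QP+(1-Q)(1-P)$ is a local unitary carrying $P$ into $Q$. In particular, the ends of a norm continuous path of bands are equivalent.
\end{itemize}

There are two invariants of equivalence. Let $\nabla_ig(r)=g(r)-g(r-e_i)$. For bounded real functions on $\Z^2$ we write $g\approx h$ if
\begin{equation}
g-h=\nabla_1J_1+\nabla_2J_2\quad\text{with bounded }J_1,J_2.\label{div}
\end{equation}
This relation is familiar from uniformly finite homology \cite{BW} and from the theory of uniformly spread sets \cite{Lacz}. It holds if and only if
\begin{equation}
\Big|\sum_{r\in\Omega}\big(g(r)-h(r)\big)\Big|\le C|\partial\Omega|\label{per}
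\end{equation}
for all finite unions of cells $\Omega$, where $|\partial\Omega|$ is the perimeter. One direction is Gauss' theorem. For the other, decompose a finitely supported $f$ into level sets to get $|\sum f(g-h)|\le C\|\nabla f\|_{\ell^1}$; the Hahn--Banach theorem then supplies $J$.

If $W$ realizes $P\sim Q$, then $W=WP\in\cJ$. With $t_q(r)=\|\chi_{r+q}W\chi_r\|_2^2$ we have
\begin{equation}
n_P(r)-n_Q(r)=\sum_{q\in\Z^2}\big(t_q(r)-t_q(r-q)\big).
\end{equation}
By telescoping along a lattice path, the $q$-th term is the divergence of a current bounded by $(|q_1|+|q_2|)\sup t_q$. These bounds are summable, so $n_P\approx n_Q$.

For the second invariant put $z=x_1+ix_2$, $\rho=(1+|x|^2)^{1/2}$ and $u=z/\rho$. Any $T\in\cJ$ is a norm limit of finite range operators with compact blocks $\chi_rT\chi_s$. Therefore $fT$ is compact if $f$ is bounded and vanishes at infinity, and $[u,T]$ is compact because $\nabla u$ vanishes at infinity. It follows that $PuP$ is a Fredholm operator on $\Ran P$, and that
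\begin{equation}
\nu(P)=-\ind PuP
\end{equation}
is additive and equal for equivalent bands. It does not change if $u$ is replaced by a phase which is constant on cells and asymptotic to $u$. Up to a sign convention, $\nu$ is the Hall conductance in units of $e^2/h$ \cite{ASS}, \cite{BES}. For Landau levels one has the well-known values
\begin{equation}
\nu(P_n^b)=\sgn b,\qquad n_{P_n^b}=|b|/2\pi.\label{LL}
\end{equation}

We shall also use the formula
\begin{equation}
\nu(P)=-\ind\big(PzP:\cD_P\to\Ran P\big),\label{indz}
\end{equation}
where $\cD_P$ carries the norm $\|\rho\psi\|$. To prove it let $T=P\rho^{-1}P:\Ran P\to\cD_P$. For $f=z$ or $f=\rho$,
\[
(PfP)\,T=P(f/\rho)P-Pf(1-P)\rho^{-1}P,
\]
and the last term is compact, since $Pf(1-P)$ is bounded. Both $P\rho P$ and $T$ are injective by positivity. Their product is the identity plus a compact operator, so it is invertible, and hence both factors are bijective. The case $f=z$ now gives (\ref{indz}).

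Our main task is to show that the two invariants are complete. We say that $P$ has \emph{no large holes} if, for some $L_0$, the sum of $n_P$ over every $L_0\times L_0$ square is at least $1$. By (\ref{per}), applied to larger squares, this property depends only on the class of $n_P$ under $\approx$. Let $P$ and $Q$ be bands such that
\begin{equation}
\nu(P)=\nu(Q),\qquad n_P\approx n_Q,\qquad P\text{ has no large holes}.\label{hyp}
\end{equation}
We construct a local unitary carrying $P$ into $Q$ in three steps.

The first step reduces the problem to the lattice. Let $F_r\le\chi_r$ project on $d$ eigenvectors of $\chi_rP\chi_r$ with the largest eigenvalues, and let $F=\sum_rF_r$. Then $\|(\chi_r-F_r)P\|^2\le n_P(r)/d$, so
\begin{equation}
\|(1-F)P\|\le C\sum_{q\in\Z^2}\min\big(d^{-1/2},e^{-\mu|q|}\big)\longrightarrow0\qquad(d\to\infty).
\end{equation}
For large $d$ the projector $FP(PFP+1-P)^{-1}PF$ is thus a band lying under $F$ and close to $P$. By (ii) we may replace $P$ by it. We treat $Q$ in the same way, obtaining a projector $F'$, and then apply a unitary within each cell to make $F'$ orthogonal to $F$. Now $PQ=0$. It is enough to prove $P\sim Q$, because $W+W^*+1-P-Q$ is then the required unitary. After a choice of bases in the cells, $P$ and $Q$ are $d\times d$ matrices over the uniform Roe algebra $\cA$, the norm closure of the bounded finite range operators on $\ell^2(\Z^2)$. This algebra is the crossed product by the two translations (\cite{BO}, Proposition 5.1.3),
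\begin{equation}
\cA=\big(\ell^\infty(\Z^2)\rtimes\Z\big)\rtimes\Z.\label{cross}
\end{equation}

The second step shows that $P$ and $Q$ have the same class in $\sK_0(\cA)$. For a $C^*$-algebra $\mathcal C$ with an automorphism $\tau$ there is a natural exact sequence \cite{PV}
\[
\sK_j(\mathcal C)\xrightarrow{1-\tau}\sK_j(\mathcal C)\to\sK_j(\mathcal C\rtimes\Z)\to\sK_{1-j}(\mathcal C)\xrightarrow{1-\tau}\sK_{1-j}(\mathcal C),\qquad j=0,1.
\]
For $\ell^\infty(\Z^2)$ the group $\sK_1$ vanishes, and $\sK_0$ is the group $\Gamma$ of bounded integer functions on $\Z^2$. The inner crossed product in (\ref{cross}) therefore has $\sK_0=\Gamma/\nabla_1\Gamma$ and $\sK_1=\ker\nabla_1$. Since only the constants are annihilated by both $\nabla_i$, a second application gives
\begin{equation}
0\to\Gamma/(\nabla_1\Gamma+\nabla_2\Gamma)\to\sK_0(\cA)\to\Z\to0.\label{K0}
\end{equation}
The subgroup on the left is generated by the projectors diagonal in $r$. The index $\nu$ defines a homomorphism $\sK_0(\cA)\to\Z$ which vanishes on this subgroup. It does not vanish identically, by (\ref{LL}) and the first step applied to $P_0^b$. As the quotient in (\ref{K0}) is $\Z$, the kernel of $\nu$ is exactly this subgroup. So $[P]-[Q]$ is the class of some $g\in\Gamma$.

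Let $\Delta_\pm$ be diagonal projectors of ranks $\max(\pm g(r),0)$. By the definition of $\sK_0$ and by (i), $P\oplus\Delta_-\oplus1_l\sim Q\oplus\Delta_+\oplus1_l$ for some unit matrix $1_l$. Hence $g\approx n_P-n_Q\approx0$, that is, $g=\nabla_iJ_i$ with $J$ bounded and real. We can make $J$ integer. Summing $g$ along rows gives an integer current $J^0$, possibly unbounded, with $\nabla_iJ_i^0=g$. The difference $J-J^0$ has no divergence, so it equals $(\nabla_2\psi,-\nabla_1\psi)$ for a real function $\psi$. The integer current
\begin{equation}
J'=J^0+\big(\nabla_2\lfloor\psi\rfloor,\,-\nabla_1\lfloor\psi\rfloor\big)
\end{equation}
has divergence $g$ and satisfies $|J_i'-J_i|<1$. Thus $g\in\nabla_1\Gamma+\nabla_2\Gamma$ and $[P]=[Q]$. This means that, for some $l$,
\begin{equation}
P\oplus1_l\sim Q\oplus1_l.\label{stable}
\end{equation}

The third step removes the auxiliary states in (\ref{stable}). We adapt the cancellation method of Warfield \cite{War}, which Rieffel used for noncommutative tori \cite{R2}. By (i) we may work with partial isometries whose entries lie in $\cA$. Let $\Lambda_L\in\cA$ project on the sublattice $L\Z^2$. Since $P$ has no large holes, the $L_0\times L_0$ square with corner $Lj$, $j\in\Z^2$, contains a basis vector $\phi_j$ with $\langle\phi_j,P\phi_j\rangle\ge1/(dL_0^2)$. For $j\ne j'$,
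\[
|\langle\phi_j,P\phi_{j'}\rangle|\le Ce^{-\mu(L|j-j'|-2L_0)}.
\]
For large $L$ the Gram matrix of the vectors $P\phi_j$ is therefore bounded below by a positive constant. Eq.~(\ref{polar}), applied to the map $\delta_{Lj}\mapsto P\phi_j$, shows that $\Lambda_L$ is equivalent to a part of $P$. Put $\Lambda=\Lambda_{2L}$. Then $\Lambda_L$ is the sum of four translates of $\Lambda$, and $1$ is the sum of $4L^2$ of them. So $P$ contains at least three copies of $\Lambda$, while $1_l$ is equivalent to finitely many copies. We can remove the latter one at a time if we prove that, for projectors $P'$, $Q'$ over $\cA$,
\begin{equation}
P'\oplus\Lambda^{\oplus3}\oplus\Lambda\sim Q'\oplus\Lambda\quad\Longrightarrow\quad P'\oplus\Lambda^{\oplus3}\sim Q'.\label{cancel}
\end{equation}

A unital $C^*$-algebra has topological stable rank at most $n$ if the columns $\eta$ of length $n$ with $\eta^*\eta$ invertible are dense. This rank is $1$ for $\ell^\infty(\Z^2)$, and a crossed product by $\Z$ raises it by at most one (\cite{R1}, Theorem 7.1). So it is at most $3$ for $\cA$. The same bound holds for $\Lambda\cA\Lambda$, whatever $L$ is, because rescaling the sublattice identifies this algebra with $\cA$.

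Restrict the partial isometry on the left of (\ref{cancel}) to the summand $\Lambda$ of $Q'\oplus\Lambda$. This gives a column $\xi=(\xi_0,\xi_1,\xi_2)$, split according to $P'\oplus\Lambda^{\oplus3}\oplus\Lambda$, with $\xi^*\xi=\Lambda$. The complement of its range is equivalent to $Q'$. Choose $\eta\in(\Lambda\cA\Lambda)^3$ with $\|\eta-\xi_1\|<1$ and $\eta^*\eta$ invertible, and move $\xi$ along the broken line
\begin{equation}
(\xi_0,\xi_1,\xi_2)\to(\xi_0,\eta,\xi_2)\to(0,\eta,\Lambda)\to(0,0,\Lambda).
\end{equation}
The element $\xi^*\xi$ stays invertible in $\Lambda\cA\Lambda$. On the first segment $\xi$ is at distance less than $1$ from an isometry, on the second $\xi^*\xi\ge\eta^*\eta$, and on the third $\xi^*\xi\ge\Lambda$. The range projectors $\xi(\xi^*\xi)^{-1}\xi^*$ thus form a continuous path, and so do their complements in $P'\oplus\Lambda^{\oplus3}\oplus\Lambda$. The final complement is $P'\oplus\Lambda^{\oplus3}$, which proves (\ref{cancel}). We have shown that
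\begin{equation}
\text{\emph{under the conditions} (\ref{hyp}), } UPU^*=Q \text{ \emph{for a local unitary} } U.\label{class}
\end{equation}

We now turn to the restricted theory. Let $\Pi\neq0$ be the spectral projector of $H$ below a cutoff lying in a gap, or any other nonzero band, and let $\hat x_i=\Pi x_i\Pi$. By a \emph{realization} of the algebra (\ref{alg}) we mean a projector $P_N\le\Pi$ and symmetric operators $X_i$, $K_i$ in $\Ran\Pi$, with domain $\cD_\Pi$, which obey (\ref{alg}) and for which
\begin{equation}
X_i-\hat x_i\quad\text{and}\quad v_i=K_i-A_i^b(X)\quad\text{are bounded}.\label{real}
\end{equation}
Thus $X$ locates the particle to within a fixed distance, and the velocity is bounded, as it is under an energy cutoff. The commutators are required to hold only as forms, $\langle X\psi,Y\phi\rangle-\langle Y\psi,X\phi\rangle$, on $\cD_\Pi$.

Suppose that a realization exists. We take $b>0$; for $b<0$ one interchanges $z$ and $\bar z$. The $R_i$ of (\ref{vR}) differ from $\hat x_i$ by bounded operators. The operators $z$ and $\bar z$ on $\cD$ are adjoints of each other, and their blocks between $\Pi$ and $1-\Pi$ are bounded. Hence
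\begin{equation}
\alpha=\sqrt{b/2}\,(R_1-iR_2)
\end{equation}
is closed on $\cD_\Pi$, and its adjoint is $\sqrt{b/2}\,(R_1+iR_2)$ on the same domain. The first of eqs.~(\ref{alg2}) gives $\|\alpha^*\psi\|^2=\|\alpha\psi\|^2+\|\psi\|^2$, so $\alpha\alpha^*=\alpha^*\alpha+1$ as selfadjoint operators. A closed, densely defined operator with this property is a direct sum of $M$ standard annihilation operators, $1\le M\le\infty$ \cite{Till}. One copy is provided by $\sqrt{b/2}\,P_0^b\bar zP_0^b$. So there is a partial isometry $W$ from $\Pi$ to $P_0^b\otimes1_M$, preserving the domains, such that
\begin{equation}
WR_i=(P_0^bx_iP_0^b\otimes1_M)\,W.
\end{equation}

Since $[x_i,\Pi]$, $[x_i,P_0^b]$ and $R_i-\hat x_i$ are bounded, so is $x_iW-Wx_i$. Therefore $\|W(k)-W\|\le C|k|$ for real $k$. Let $f$ be a Schwartz function with unit integral and compactly supported Fourier transform. The operators
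\begin{equation}
W_\epsilon=\int d^2k\,f(k)\,W(\epsilon k)
\end{equation}
have finite range and converge to $W$ in norm as $\epsilon\to0$. In particular $\chi_0W=\lim\chi_0W_\epsilon\Pi$ is compact. So is $\chi_0WW^*\chi_0=\chi_0P_0^b\chi_0\otimes1_M$, which forces $M<\infty$. Now (i) gives $\Pi\sim P_0^b\otimes1_M$, and from (\ref{LL})
\begin{equation}
\nu(\Pi)=M\sgn b,\qquad n_\Pi\approx M|b|/2\pi.\label{nec}
\end{equation}
So far only the first of eqs.~(\ref{alg2}) has been used. By the second, the bounded operators $v_i$ commute with $\alpha$, so they preserve the $M$-dimensional space $\ker\alpha$. By the third, $P_N$ preserves it too, and the trace of that relation over $\ker\alpha$ shows that $N+1$ divides $M$.

Conversely, let (\ref{nec}) hold with $M=l(N+1)$, $l\ge1$. Then $\Pi$ has no large holes and has the same invariants as $\Pi_N^b\otimes1_l$. By (\ref{class}) the two are related by a local partial isometry $W$. We transport the restricted Landau variables to $\Ran\Pi$ with $W$. They obey (\ref{alg}), and they obey (\ref{real}) because $x_iW-Wx_i$ is bounded. For $l=1$ we can use the unitary $U$ of (\ref{class}) itself. This completes the proof of our first result.

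\medskip
\emph{Let $\Pi$ be a nonzero band and $\nu=\nu(\Pi)$. The algebra (\ref{alg}) with parameters $b$ and $N$ has a realization on $\Ran\Pi$ if and only if $\nu b>0$, $N+1$ divides $\nu$, and there is a constant $C$ such that}
\begin{equation}
\Big|\Tr\chi_\Omega\Pi\chi_\Omega-\frac{\nu b}{2\pi}|\Omega|\Big|\le C|\partial\Omega|\label{main1}
\end{equation}
\emph{for all finite unions of cells $\Omega$. For $N+1=|\nu|$ there is then a local unitary $U$ such that a realization is given by}
\begin{equation}
X_i=\Pi U^*x_iU\Pi,\qquad K_i=\Pi U^*p_iU\Pi,\qquad P_N=U^*P_N^bU.\label{dressed}
\end{equation}
\emph{If $\nu b\le0$ or (\ref{main1}) fails, no bounded correction of $\hat x_1$, $\hat x_2$ obeys even the single relation $[R_1,R_2]=-i\Pi/b$.}
\medskip

It remains to express (\ref{main1}) through the fields when the Landau levels are broadened but still separated. Let $B_-=\inf B>0$, $B_+=\sup B$ and $w=V+B/2$. We assume that
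\begin{equation}
N(B_+-B_-)+\sup w-\inf w<B_-.\label{pinch}
\end{equation}
No bound on the derivatives of $B$ or $V$ is imposed. Put
\[
a=\tfrac1{\sqrt2}(\pi_1+i\pi_2)=-i\sqrt2\,\bar\partial-\tfrac1{\sqrt2}(A_1+iA_2).
\]
The Dirac operator with a smooth potential is essentially selfadjoint on $C_0^\infty$ \cite{Thaller}, so the minimal and maximal domains of $a$ coincide, and likewise for $a^*$. With $D=a^*a$ we have
\begin{equation}
H=D+w,\qquad aa^*=D+B\ge B_-.
\end{equation}

We use the familiar ladder argument (cf.\ \cite{Iwa}). A nonzero point $\lambda$ of the spectrum of $D$ lies in the spectrum of $aa^*$. Hence $\lambda-\beta$ lies in the spectrum of $D$ for some $\beta\in[B_-,B_+]$. Since $D\ge0$, repeating this must lead to $0$. So the spectrum of $D$ is contained in $\bigcup_{n\ge0}[nB_-,nB_+]$, and $0$ is an isolated eigenvalue. Let $E_n$, $n\le N$, be the projector of $D$ on the $n$-th interval. By (\ref{pinch}) the first $N+1$ gaps stay open along the path $D+sw$, $0\le s\le1$. This path ends in spectral projectors $P_0,\dots,P_N$ of $H$, the Landau bands, and $P_n\sim E_n$ by (ii).

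Along the path $D+sB$ the intervals are $[(n+s)B_-,(n+s)B_+]$, and they stay isolated for $n\le N-1$. So $E_n$ is equivalent to the projector of $aa^*$ on $[(n+1)B_-,(n+1)B_+]$. The local operator $aE_{n+1}$ maps $\Ran E_{n+1}$ bijectively onto the range of that projector. By (\ref{polar}), $E_{n+1}\sim E_n$, and therefore
\begin{equation}
P_n\sim E_0,\qquad n=0,\dots,N.\label{ladder}
\end{equation}

We need the two invariants of $E_0$, the projector on the Aharonov--Casher zero modes \cite{AC}. These are the square integrable functions $fe^h$, where $f$ is entire and $h$ is a fixed smooth solution of $\bar\partial h=\frac i2(A_1+iA_2)$. Multiplication by $z$ maps $\cD_{E_0}$ injectively onto the zero modes vanishing at the origin. That subspace has codimension one, because dividing a nonzero mode by a suitable power of $z$ gives a mode which does not vanish there. By (\ref{indz}),
\begin{equation}
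\nu(E_0)=1.\label{nu1}
\end{equation}

The density of zero modes is known to approach $B/2\pi$ in the strong field limit \cite{Erdos}. We need an exact statement, and obtain it by the parametrix method of index theory. Let $\zeta=(x_1-y_1)+i(x_2-y_2)$, and let $\varphi(x,y)$ be the integral of $A$ along the segment from $y$ to $x$. Take a smooth compactly supported function $\kappa$ with $\kappa(0)=1$, and define the bounded operator $G_0$ by the kernel
\begin{equation}
G_0(x,y)=\frac{i}{\sqrt2\,\pi}\,e^{i\varphi(x,y)}\,\frac{\kappa(|\zeta|^2)}{\zeta}.
\end{equation}
Differentiation of the phase gives
\begin{align*}
\frac{\partial\varphi}{\partial x_i}&=A_i(x)+\varepsilon_{ik}(x_k-y_k)\beta_1,&\beta_1&=\int_0^1s\,B(y+s(x-y))\,ds,\\
\frac{\partial\varphi}{\partial y_i}&=-A_i(y)+\varepsilon_{ik}(x_k-y_k)\beta_0,&\beta_0&=\int_0^1(1-s)B(y+s(x-y))\,ds.
\end{align*}
Using $\bar\partial\zeta^{-1}=\pi\delta(x-y)$ one finds $aG_0=1-S_1$ and, on the domain of $a$, $G_0a=1-S_0$, where
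\begin{equation}
S_1(x,y)=-\frac{e^{i\varphi}}\pi\Big(\kappa'+\frac{\beta_1}2\kappa\Big),\qquad S_0(x,y)=-\frac{e^{i\varphi}}\pi\Big(\kappa'-\frac{\beta_0}2\kappa\Big).
\end{equation}
These kernels are smooth, bounded and of finite range, and
\begin{equation}
S_0(x,x)-S_1(x,x)=B(x)/2\pi.\label{anom}
\end{equation}
Since $aE_0=0$, we have $S_0E_0=E_0$. Thus $E_0=S_0E_0S_0^*$ has a smooth bounded kernel as well.

The bounded operator $G=a^*(aa^*)^{-1}$ satisfies $aG=1$ and $Ga=1-E_0$. For $T=G-G_0$ this gives
\begin{equation}
aT=S_1,\qquad Ta=S_0-E_0.\label{aT}
\end{equation}
Evaluating each of $G_0aG$ and $GaG_0$ in two ways, we get $T=S_0G$ and $T=GS_1-E_0G_0$. Consequently
\begin{equation}
T=S_0(G_0+T)=S_0G_0+S_0GS_1-E_0G_0.
\end{equation}
All three terms have bounded kernels. For the outer ones this holds because $\int|G_0(x,y)|\,d^2x$ is bounded. For the middle one it holds because the rows of $S_0$ and the columns of $S_1$ are bounded in $L^2$. Eqs.~(\ref{aT}) prescribe $\bar\partial_xT$ and $\bar\partial_yT$ and form an elliptic system with smooth coefficients and data, so $T(x,y)$ is also smooth. We subtract the two equations and put $x=y$. The vector potential drops out, and (\ref{anom}) yields
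\begin{equation}
E_0(x,x)=\frac{B(x)}{2\pi}-i\sqrt2\;\bar\partial\big(T(x,x)\big).\label{streda}
\end{equation}

Let $\Phi(r)$ be the flux through the cell $r$. As $T(x,x)$ is bounded, integration of (\ref{streda}) over $\Omega$ shows that $n_{E_0}\approx\Phi/2\pi$. Together with (\ref{ladder}) and (\ref{nu1}) this gives
\begin{equation}
\nu(P_n)=1,\qquad n_{P_n}\approx\Phi/2\pi,\qquad n=0,\dots,N,
\end{equation}
a form of St\v reda's formula \cite{Streda} which is exact up to a boundary term. For $\Pi=\sum_{n=0}^NP_n$ we have $\nu=N+1$, and the condition (\ref{main1}) becomes $\Phi\approx b$. When it holds, $b\ge B_->0$, and (\ref{class}) also provides local partial isometries $W_n$ from each $P_n$ to $P_n^b$. Replacing $U$ by $\sum_nW_n+U(1-\Pi)$ we obtain $UP_nU^*=P_n^b$ for all $n\le N$.

The momenta can be controlled too. Write $\Phi-b=\nabla_iJ_i$. In the cell $r$, with local coordinates $(s,t)$, put $\bar B(t)=\int_0^1B\,ds$ and
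\begin{align*}
j_1&=\int_0^s(B-\bar B)\,ds'+(1-s)J_1(r-e_1)+sJ_1(r),\\
j_2&=\int_0^t(\bar B-\Phi(r))\,dt'+(1-t)J_2(r-e_2)+tJ_2(r).
\end{align*}
The field $j$ is bounded, its normal component is continuous between cells, and $\partial_ij_i=B-b$. So a locally Lipschitz gauge transformation, which is itself a local unitary, brings $A$ to the form $A^b+(-j_2,j_1)$. In this gauge $\Pi p_i\Pi-A_i^b(\hat x)=\Pi(\pi_i+A_i-A_i^b)\Pi$ is bounded. By (\ref{real}), so is $K_i-\Pi p_i\Pi$. This proves our second result.

\medskip
\emph{Assume (\ref{pinch}), and let $\Pi$ project on the first $N+1$ Landau bands of $H$. The algebra (\ref{alg}) has a realization on $\Ran\Pi$ if and only if there is a constant $C$ such that}
\begin{equation}
\Big|\int_\Omega\big(B(x)-b\big)\,d^2x\Big|\le C|\partial\Omega|\label{main2}
\end{equation}
\emph{for all finite unions of cells $\Omega$. The realization can then be taken in the form (\ref{dressed}), with $P_N$ the spectral projector of $H$ on the highest retained band. In a suitable gauge all four operators $X_i$, $K_i$ differ from $\Pi x_i\Pi$, $\Pi p_i\Pi$ by bounded operators.}
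\medskip

For $B=b$ and $V=0$ one may take $U=1$, which is the case of \cite{AM}. The potential does not enter (\ref{main2}), so in a uniform field any $V$ with $\sup V-\inf V<b$ preserves the algebra for every $N$. Magnetic perturbations behave differently. In the following two examples $b_0>0$, and $\epsilon\ne0$ is small enough for (\ref{pinch}).

Let $B=b_0+\epsilon(1+|x|^2)^{-\gamma/2}$ with $\gamma>0$. Large distant squares force $b=b_0$. For $\gamma\ge1$ the rotationally symmetric potential of $B-b_0$ is bounded by $|\epsilon|$, and (\ref{main2}) follows from Stokes' theorem. For $\gamma<1$ a centered square of side $L$ carries an excess flux of order $L^{2-\gamma}$. So the algebra survives precisely when $\gamma\ge1$.

Next let $B=b_0+\epsilon\sum_r\sigma_rf(x-r)$, where $f$ is smooth, supported in one cell and of nonzero integral, and the $\sigma_r$ are independent fair signs. Almost surely there are arbitrarily large squares on which all $\sigma_r=1$, and others on which all $\sigma_r=-1$. Then (\ref{main2}) fails for every $b$. Such magnetic disorder destroys the algebra however weak it is, although the gaps stay open and the Hall conductance is unchanged.

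Our proof gives no closed formula for $U$, but the criterion can be compared with an explicit construction when $B$ and $V$ depend only on $x_1$. Take $A=(0,A_2(x_1))$. Long rectangles and Stokes' theorem show that (\ref{main2}) holds exactly when $A_2(x_1)-bx_1$ is bounded. The momentum $p_2=k$ is conserved, and the restricted states are
\[
\sum_{n=0}^N\int dk\;c_n(k)\,e^{ikx_2}\phi_n(x_1,k),
\]
with real normalized eigenfunctions $\phi_n$ depending smoothly on $k$. On the coefficients $c_n$ define
\begin{equation}
R_1=\frac kb,\qquad R_2=i\frac{\partial}{\partial k},\qquad \big((v_1+iv_2)c\big)_n=\sqrt{2b(n+1)}\;c_{n+1},
\end{equation}
with $c_{N+1}=0$. These operators obey (\ref{alg2}). The difference $\hat x_2-R_2$ consists of the bounded blocks $P_mx_2P_n$, $m\ne n$, while
\begin{equation}
\hat x_1-R_1=\frac1b\,\Pi\big(bx_1-A_2(x_1)-\pi_2\big)\Pi .
\end{equation}
This is bounded whenever $A_2(x_1)-bx_1$ is, in agreement with (\ref{main2}).

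\end{document}
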